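\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\cMbar}{\overline{\mathcal{M}}}
\newcommand{\Eff}{\overline{\mathrm{Eff}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ext}{Ext}
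\DeclareMathOperator{\Hom}{Hom}

\title[A facet of the effective cone of moduli of curves]{A facet of the effective cone of the moduli space of curves of genus seven, eight and nine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we bound the coefficient of $\delta_1$ in the class $a\lambda-\sum b_i\delta_i$ of an effective divisor on $\Mbar_g$ for $g=7,8,9$. We prove the sharp inequality $(g+3)b_1\le (g-1)a$, and we show that the Brill--Noether divisor is the only prime divisor meeting $M_g$ that attains it. This gives a new facet of the pseudoeffective cone of $\Mbar_g$ and determines the effective cone of the complement of $\bigcup_{i\ge2}\Delta_i$. It also implies that a prime divisor outside the cone spanned by the Brill--Noether divisor and the boundary contains every flag curve. The main tool is a sharp bound for the vanishing order of a hypersurface along the cuspidal locus of a linear system on a del Pezzo surface, which we obtain from the top Chern class of the Hodge bundle.
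\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
The description of the pseudoeffective cone $\Eff(\Mbar_g)$ is a long-standing problem in the birational geometry of moduli spaces; see the survey \cite{CFM13}. A complete answer is in the literature only for $g\le3$, by Rulla \cite{Rul01} (cf.\ the introduction of \cite{BFZ25}). For larger $g$, write the class of a divisor as
\[
D\equiv a\lambda-b_0\delta_0-b_1\delta_1-\cdots-b_{\lfloor g/2\rfloor}\delta_{\lfloor g/2\rfloor}.
\]
Most of the work concerns the slope, that is, upper bounds for $b_0/a$. For example, the slope of $\Mbar_g$ was computed for small $g$ by Harris--Morrison \cite{HM90}, Chang--Ran \cite{CR91}, Tan \cite{Tan98} and Farkas--Popa \cite{FP05}, and its order of magnitude for large $g$ was recently found by Bakker--Grushevsky \cite{BG26}.

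For $g=7,8,9$ the minimal slope is attained by the Brill--Noether divisor
\[
\fB_7=\Mbar^{\,1}_{7,4},\qquad \fB_8=\Mbar^{\,2}_{8,7},\qquad \fB_9=\Mbar^{\,1}_{9,5}.
\]
This divisor is irreducible \cite{EH89}, and by \cite{HM82,EH87} its class is a positive multiple of
\begin{equation}\label{eq:BN}
\beta_g=(g+3)\lambda-\frac{g+1}{6}\,\delta_0-\sum_{i\ge1}i(g-i)\,\delta_i .
\end{equation}
It is natural to ask whether $\fB_g$ and the boundary divisors span $\Eff(\Mbar_g)$. This amounts to one inequality for each facet of the simplicial cone that they span. Two of these inequalities are known. The inequality $a\ge0$ comes from complete curves in $M_g$, and the upper bound for $b_0$ comes from pencils on K3 surfaces (see \cite[Proposition 5.1]{BM19} for the corresponding facet in genus $10$). The remaining ones are upper bounds for $b_i$ with $i\ge1$. The inequalities of Farkas--Popa \cite{FP05} go in the opposite direction, since they bound $b_i$ from below. To our knowledge, no sharp upper bound for any $b_i/a$ with $i\ge 1$ was available in these genera.

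The difficulty is that a sharp test curve for $b_1$ has to pass through a general point, avoid both $\fB_g$ and $\Delta_0$, and meet $\Delta_1$. Such a curve has positive canonical degree, so it cannot be rational. In this paper, we construct its numerical class and settle the inequality for $b_1$.

\subsection{Main results}
We call a prime divisor on $\Mbar_g$ \emph{interior} if it meets $M_g$. Our first result bounds $b_1$ for all interior divisors.

\begin{thm}\label{mthm1}
Let $g\in\{7,8,9\}$, and let $D\ne\fB_g$ be an interior prime divisor on $\Mbar_g$ of class $a\lambda-\sum b_i\delta_i$. Then $b_0/a$ and $b_1/a$ satisfy the bounds in Table \ref{tab:bounds}. In particular, every pseudoeffective class on $\Mbar_g$ satisfies
\begin{equation}\label{eq:main}
(g+3)\,b_1\le (g-1)\,a,
\end{equation}
and $\fB_g$ is the only interior prime divisor for which equality holds.
\end{thm}

\begin{table}[ht]
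\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
$g$ & $7$ & $8$ & $9$\\ \hline
upper bound for $b_0/a$ when $D\neq\fB_g$ & $7/53$ & $8/59$ & $9/65$\\ \hline
upper bound for $b_1/a$ when $D\neq\fB_g$ & $31/53$ & $37/59$ & $43/65$\\ \hline
$b_1/a$ for $\fB_g$ & $3/5$ & $7/11$ & $2/3$\\ \hline
\end{tabular}
\medskip
\caption{Bounds for interior prime divisors}\label{tab:bounds}
\end{table}

\begin{rem}
The content of the theorem is the bound for $b_1$. Bounds for $b_0$ from pencils on rational surfaces that sweep out a Brill--Noether divisor are well known; see \cite{CR91,Tan98,Far10}. We record them because they come out of the same proof.
\end{rem}

Next, we state the consequences for the cone. A \emph{flag curve} is a stable $g$-pointed curve of genus zero with an elliptic tail attached at each marked point.

\begin{thm}\label{mthm2}
Let $g\in\{7,8,9\}$.
\begin{enumerate}
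\item The classes $\fB_g,\delta_0,\delta_2,\dots,\delta_{\lfloor g/2\rfloor}$ span a facet of $\Eff(\Mbar_g)$.
\item The effective cone of $\Mbar_g\setminus\bigcup_{i\ge2}\Delta_i$ is the simplicial cone spanned by $\fB_g$, $\delta_0$ and $\delta_1$.
\item If the class of a prime divisor $D$ is not a nonnegative combination of $\fB_g$ and the boundary classes, then $D$ contains every flag curve.
\end{enumerate}
\end{thm}

We deduce these results from a statement about linear systems. Let $S$ be a del Pezzo surface and $L$ a very ample line bundle on $S$. Near a curve with one cusp, the members of $|L|$ have a local equation $y^2=x^3+\alpha x+\beta$. We measure the vanishing of a function along the cuspidal locus by giving $\alpha$ weight $4$ and $\beta$ weight $6$, and we call the result the \emph{cuspidal order}. The discriminant has cuspidal order $12$. We show that no hypersurface does better in proportion to its degree.

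\begin{thm}\label{mthm3}
Let $(S,L)$ be admissible in the sense of Definition \ref{def:adm}, and let $d$ be the degree of the discriminant in $|L|$. If a nonzero form of degree $k$ on $|L|$ has cuspidal order at least $w$, then
\[
w\le \frac{12\,k}{d}.
\]
\end{thm}

To prove this, we resolve the map $|L|\dashrightarrow\Mbar_g$ and cut the class $\lambda_g$ with hyperplanes until it becomes a curve class. This class is nonnegative on effective divisors and vanishes on $\Delta_0$. A dimension count then shows that, among the divisors lying over singular curves, it meets only those over the cuspidal locus. The vanishing of $\lambda_g$ on $\Delta_0$ is familiar from the theory of Hodge integrals \cite{FP00}, and products of nef tautological classes were used as test curves by Pandharipande \cite{Pan12}.

For $g=7,8$, the divisor $\fB_g$ is swept out by linear systems on del Pezzo surfaces, and Theorem \ref{mthm1} follows directly. For $g=9$, our linear systems sweep out only the locus of curves with two pencils of degree five, which has codimension two. Here we take the leading Taylor coefficient of $D$ along this locus. Its degree is too large, but the excess is removed by a factor coming from the curves with a third pencil.

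\subsection*{Further directions}
We do not determine all of $\Eff(\Mbar_g)$. By Theorem \ref{mthm2}, what is left for $g=7,8,9$ is the following.

\begin{question}
Does every effective divisor containing the flag curves satisfy $(g+3)b_i\le i(g-i)a$ for $i\ge2$?
\end{question}

It would also be interesting to treat $g=10$ and $11$. The natural families there are linear systems on K3 surfaces. These have dimension $g$, one less than our construction requires.

\subsection*{Organization of the paper}
The ground field is $\bC$, and $\lambda,\delta_i$ denote classes on the moduli stack. In \S\ref{sec:pre}, we collect what we need about cusps, the Hodge bundle and families of curves on surfaces. In \S\ref{sec:cusp}, we prove Theorem \ref{mthm3}. Theorem \ref{mthm1} is proved in \S\ref{sec:78} for $g=7,8$ and in \S\ref{sec:9} for $g=9$. In \S\ref{sec:cone}, we deduce Theorem \ref{mthm2}.

\section{Preliminaries}\label{sec:pre}

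\subsection{Cusps and elliptic tails}\label{subsec:tails}
Fix $g\ge3$. Let $\cU_g$ be the stack of integral curves of arithmetic genus $g$ that are smooth or have a single singular point, which is a node or an ordinary cusp. It is a smooth Deligne--Mumford stack of dimension $3g-3$, open in the stack of pseudostable curves. Replacing an elliptic tail by a cusp defines a proper birational morphism
\[
\tau\colon\cU_g'\longrightarrow\cU_g
\]
from an open substack $\cU'_g\subset\cMbar_g$; see \cite{HH09}.

We recall the local form of $\tau$, which is the stable reduction of a cusp. Near the cusp of a cuspidal curve, the universal curve has an equation $y^2=x^3+\alpha x+\beta$, where $\alpha,\beta$ are part of a coordinate system on $\cU_g$. The divisor $\delta_0$ has local equation $4\alpha^3+27\beta^2$. The map $\tau$ is the weighted blow-up
\begin{equation}\label{eq:blowup}
\alpha=t^4\alpha',\qquad \beta=t^6\beta',\qquad(\alpha',\beta')\ne(0,0).
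\end{equation}
Here $t$ is a local equation of $\delta_1$, and the tail is the curve $y^2=x^3+\alpha'x+\beta'$. A pencil of elliptic tails is contracted by $\tau$ and has degrees $1,12,-1$ on $\lambda,\delta_0,\delta_1$. Hence
\begin{equation}\label{eq:pull}
\tau^*\lambda=\lambda+\delta_1,\qquad \tau^*\delta_0=\delta_0+12\delta_1 .
\end{equation}

\begin{defn}
A family of curves in $\cU_g$ over a smooth base is \emph{versal at cusps} if $\alpha,\beta$ are part of a coordinate system at every cuspidal fibre. A section of a line bundle on such a base has \emph{cuspidal order at least $w$} if, at every cuspidal fibre, it lies in the ideal
\[
I_w=\bigl(\alpha^i\beta^j \mid 4i+6j\ge w\bigr).
\]
\end{defn}

Equivalently, the section becomes divisible by $t^w$ after the substitution \eqref{eq:blowup}. The condition is preserved by pullback. Moreover,
\begin{equation}\label{eq:primary}
F_1F_2\in I_w\ \text{ and }\ F_2\notin(\alpha,\beta)\quad\Longrightarrow\quad F_1\in I_w .
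\end{equation}

\begin{lem}\label{lem:sD}
Let $D\equiv a\lambda-\sum b_i\delta_i$ be an interior prime divisor. The closure in $\cU_g$ of its locus of smooth curves is cut out by a section $s_D$ of a line bundle of class $a\lambda-b_0\delta_0$. This section has cuspidal order at least $a-12b_0+b_1$.
\end{lem}

\begin{proof}
The first assertion holds because the cuspidal locus has codimension two and its complement is open in $\cMbar_g$. The divisor of $\tau^*s_D$ is $D+w\delta_1$ for some $w\geq 0$. Comparing classes by \eqref{eq:pull} gives $w=a-12b_0+b_1$.
\end{proof}

\subsection{The top Chern class of the Hodge bundle}
Consider a family of polarized abelian varieties of dimension $g$ over a complex manifold $X$. Let $\bE$ be its Hodge bundle, and let
\[
\theta\colon T_xX\to\Hom(H^{1,0}_x,H^{0,1}_x)
\]
be the derivative of the period map. We write $c_g$ for the top Chern form of the Hodge metric on $\bE$. The next lemma is a case of a computation of Griffiths \cite{Gri69}. The rank condition in it also appears in the study of the Betti map \cite{ACZ20}.

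\begin{lem}\label{lem:form}
Suppose that $\dim X=g+k$. Let $p\colon X\to \bP^n$ be holomorphic, and let $\omega$ be the Fubini--Study form. Then $c_g\wedge p^*\omega^k\ge0$. This form is positive at $x$ if and only if there is $\eta\in H^{1,0}_x$ such that
\[
\theta_\eta\colon T_xX\to H^{0,1}_x,\qquad v\mapsto\theta(v)\eta,
\]
is surjective and $dp$ is injective on $\ker\theta_\eta$.
\end{lem}

\begin{proof}
In a unitary frame, $\theta$ is a symmetric matrix $(\theta_{jl})$ of $(1,0)$-forms, and the curvature matrix of $\bE$ is $\bigl(\sum_l\theta_{jl}\wedge\overline{\theta_{j'l}}\bigr)_{j,j'}$. For $u\in\bC^g$, put
\[
\Phi(u)=\bigwedge_{j=1}^g\Bigl(\sum_l\theta_{jl}u_l\Bigr)=\sum_{|I|=g}\Phi_I\,u^I ,
\]
where $I$ runs over multi-indices. Expanding the determinant of the curvature matrix gives
\[
c_g=\frac{(\sqrt{-1})^{g^2}}{(2\pi)^g}\sum_{|I|=g}I!\;\Phi_I\wedge\overline{\Phi_I}.
\]
Thus $c_g\wedge p^*\omega^k$ is nonnegative. It is positive at $x$ exactly when $\Phi(u)\wedge p^*\psi\ne0$ for some $u$ and some $(k,0)$-form $\psi$ at $p(x)$. This is the stated condition.
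\end{proof}

Now let $X$ be a smooth projective variety of dimension $g+k$ carrying a family of stable curves of genus $g$. Let $p\colon X\to\bP^n$ be a morphism, and put $\xi=p^*c_1(\cO(1))$. We use two standard facts.
\begin{itemize}
\item If the general fibre is not of compact type, then $\lambda_g=0$ on $X$. Indeed, after a finite base change, the residue at a nonseparating node makes $\cO$ a quotient of $\bE$.
\item If the general fibre is of compact type, then $\lambda_g\xi^k$ is the integral of $c_g\wedge p^*\omega^k$ over any dense Zariski open set on which the fibres are of compact type. This holds because the Chern forms of the Hodge metric, regarded as currents on a normal crossing compactification, represent the Chern classes of the canonical extension \cite[Corollary 5.23]{CKS86}, \cite[\S5]{Kol85}.
\end{itemize}
In both cases $\lambda_g\xi^k\ge0$.

\subsection{Families of curves on del Pezzo surfaces}\label{subsec:def}
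We recall the usual bound for equigeneric families; see \cite{AC81,CH98}. Let $S$ be a del Pezzo surface with canonical class $K$. Let $W$ be an irreducible locally closed subvariety of a linear system on $S$, with integral general member $C$. Let $\nu\colon\widetilde C\to S$ be the normalization map, $h$ the genus of $\widetilde C$, and $R$ the divisor of zeros of $d\nu$. The normal sheaf of $\nu$ modulo torsion is
\[
N=\omega_{\widetilde C}\otimes\nu^*\cO(-K)\otimes\cO(-R).
\]
Near a general point of $W$ the curves can be normalized simultaneously. The resulting map
\[
T_CW\longrightarrow H^0(\widetilde C,N)
\]
is injective, since it records the normal displacement along the smooth part of $C$. A line bundle of degree $2h-2+e$ has $h+e-1$ sections if $e\ge1$, and at most $h$ sections otherwise. Therefore
\begin{equation}\label{eq:dim}
\dim W\le h^0(N)\le h+\max\{-K\cdot C-\deg R-1,\ 0\}.
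\end{equation}
In particular, $\dim W\le h-K\cdot C-1$. We also use that the nodes of a reduced nodal curve on $S$ can be smoothed independently within its linear system \cite{Tann80}.

\section{Cuspidal order on a linear system}\label{sec:cusp}

\subsection{Admissible linear systems}

\begin{defn}\label{def:adm}
Let $S$ be a del Pezzo surface and $L$ a line bundle on $S$. The pair $(S,L)$ is \emph{admissible} if
\begin{enumerate}
\item $L$ is very ample and $K+L$ is base point free;
\item the curves in $|L|$ have arithmetic genus $g\ge3$, and $m:=-K\cdot L\ge4$;
\item $|L|$ contains a reduced nodal curve all of whose components are rational.
\end{enumerate}
\end{defn}

Fix an admissible pair and put $P=|L|$. By Riemann--Roch, $\dim P=g+m-1$. For $C\in P$, let $h(C)$ be the sum of the geometric genera of the components of $C_{\rm red}$. The space $H^1(\cO_C)$ has dimension $g$ and surjects onto the corresponding space for the normalization of $C_{\rm red}$, so $h(C)\le g$.

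We say that a reduced curve has \emph{no short loops} if each of its components is unibranch at every point and any two components meet in at most one point.

\begin{lem}\label{lem:strata}
Let $Z\subset P$ be irreducible and locally closed, with general member $C$, and put $h=h(C)$. Then $\dim Z\le h+m-3$ in each of the following cases.
\begin{enumerate}
\item $C$ is nonreduced, or has at least three components.
\item $C$ is reduced, has two components, and has no short loops.
\item $C$ is integral and singular, has no short loops, and is not a curve whose only singularity is one ordinary cusp.
\end{enumerate}
\end{lem}

\begin{proof}
Let $C_1,\dots,C_c$ be the components of $C_{\rm red}$. Write $h_i$ for their geometric genera and put $m_i=-K\cdot C_i\ge1$. After a generically finite base change, $C_i$ moves in a family $W_i$. By \eqref{eq:dim},
\begin{equation}\label{eq:sum}
\dim Z\le\sum_i\dim W_i\le h+\sum_i m_i-c .
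\end{equation}

(1) If $c\ge3$, we use $\sum m_i\le m$. If $C$ is nonreduced and $c=2$, then $\sum m_i\le m-1$. If $C$ is nonreduced and $c=1$, then $m_1\le m/2\le m-2$. In each case \eqref{eq:sum} gives the claim.

(2) We first note that $C_1\cdot C_2\ge2$ for every reduced member of $P$ with two components. Indeed, such a curve is connected. If $C_1\cdot C_2=1$, every section of $\omega_C$ vanishes at the separating node. This is impossible because $\omega_C=(K+L)|_C$ is globally generated.

Suppose that $\dim Z\ge h+m-2$. Then equality holds throughout \eqref{eq:sum}. So $\dim W_i=h_i+m_i-1$, and the two components move independently. We may assume that $m_1\ge2$. By \eqref{eq:dim}, the normalization map $\nu$ of $C_1$ is an immersion and $T_{C_1}W_1=H^0(N)$. The bundle $N$ has degree $2h_1-2+m_1\ge2h_1$, so it is globally generated.

Now fix $C_2$ and let $\nu_s$ be a one-parameter deformation of $\nu$ within $W_1$. Each $\nu_s$ meets $C_2$ at a single point $q_s$ of its source, with multiplicity $C_1\cdot C_2\ge2$. We claim that the associated section of $N$ vanishes at $q_0$.

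If $C_2$ is singular at the point of intersection for general $C_1$, then $\nu_s(q_s)$ is constant, and the claim follows. Otherwise, let $f$ be a local equation of $C_2$. The function $f\circ\nu_s$ has a multiple zero at $q_s$ for all $s$. Differentiating at $s=0$ gives $df(\dot\nu(q_0))=0$. The kernel of $df$ is the common tangent line of the two curves, so the claim holds here too. Thus all sections of $N$ vanish at $q_0$, a contradiction.

(3) A unibranch point of multiplicity $e$ contributes $e-1$ to $\deg R$. If $\deg R\ge2$, we conclude by \eqref{eq:dim}. Otherwise $C$ has exactly one singular point, of type $y^2=x^{2j+1}$, and $j\ge2$ by assumption. In this case $h^0(N)=h+m-2$.

Near a general point of $Z$, the family of these simple singularities is analytically trivial. So a tangent vector to $Z$ is represented near the singular point by a holomorphic vector field $v_1\partial_x+v_2\partial_y$ on $S$. Write $\nu(u)=(u^2,u^{2j+1})$, and trivialize $N$ by taking the wedge product with $\nu'(u)/u$. The associated section of $N$ is then
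\[
(2j+1)\,u^{2j-1}\,v_1(u^2,u^{2j+1})-2\,v_2(u^2,u^{2j+1}).
\]
Since $j\ge2$, it has no linear term in $u$. On the other hand, $\deg N=2h-3+m\ge2h+1$, so $N$ separates first-order jets. Hence $T_CZ$ is a proper subspace of $H^0(N)$.
\end{proof}

Let $P^\circ\subset P$ be the open set of curves that lie in $\cU_g$, and let $\rho\colon P^\circ\to\cU_g$ be the moduli map.

\begin{cor}\label{cor:open}
The complement of $P^\circ$ in $P$ has codimension at least two, and the family over $P^\circ$ is versal at cusps. Moreover,
\[
\rho^*\lambda=\cO(g),\qquad \rho^*\delta_0=\cO(d),\qquad d=12-K^2+L^2+4g-4 .
\]
\end{cor}

\begin{proof}
We check that the curves outside $P^\circ$ move in dimension at most $g+m-3$. For the curves in Lemma \ref{lem:strata}(1), this follows from $h\le g$. A reduced curve with two components has $h\le g-1$ because $C_1\cdot C_2\ge2$. An integral curve outside $P^\circ$ has $h\le g-2$. In these two cases we apply \eqref{eq:sum}.

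For an integral $C\in P$, the bundle $L|_C$ has degree $2g-2+m$, and all its sections extend to $S$. By Serre duality,
\begin{equation}\label{eq:sep}
H^0(S,L)\to H^0(\zeta,L|_\zeta)\ \text{ is onto for every subscheme $\zeta\subset C$ of length less than $m$.}
\end{equation}
The Tjurina scheme of a cusp has length two, so the family is versal at cusps.

Finally, a general pencil lies in $P^\circ$ and has no cuspidal member. Its total space is the blow-up of $S$ at $L^2$ points. The two degrees follow from the holomorphic and topological Euler characteristics of this surface.
\end{proof}

By the corollary, $\rho^*\delta_0$ is cut out by a form $\operatorname{Disc}$ of degree $d$ on $P$. This is the discriminant.

\subsection{A curve class that meets only cusps}
By stable reduction and resolution of singularities, there are a smooth projective variety $Y$ and morphisms
\[
\pi\colon Y\to P,\qquad \varphi\colon Y\to\cMbar_g,
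\]
such that $\pi$ is surjective and generically finite, and $\varphi=\rho\circ\pi$ over the locus of smooth curves. Put $\xi=\pi^*c_1(\cO(1))$ and
\[
\gamma=\varphi^*\lambda_g\cdot\xi^{m-2}.
\]
Since $\dim Y=g+m-1$, this is a curve class.

\begin{pro}\label{pro:gamma}
The class $\gamma$ has the following properties.
\begin{enumerate}
\item $\gamma\cdot E\ge0$ for every prime divisor $E\subset Y$.
\item If $\gamma\cdot E>0$, then the general member of $\pi(E)$ is smooth, or its only singularity is one ordinary cusp. Moreover, the general stable curve over $E$ is of compact type.
\item $\gamma\cdot\xi>0$.
\end{enumerate}
\end{pro}

\begin{proof}
Part (1) and the last assertion of (2) follow from the two facts after Lemma \ref{lem:form}, applied to a resolution of $E$.

(2) Put $Z=\pi(E)$. Let $C$ be the curve over the geometric generic point of $Z$, with components $C_i$, and put $h=h(C)$. Pull the universal curve back to the discrete valuation ring $\cO_{Y,E}$. After a finite extension of this ring, the generic fibre extends to a stable map to $S$. We obtain a proper birational morphism $\mathcal X\to\cC$ from a family of nodal curves to the pulled-back universal curve. The special fibre $X$ of $\mathcal X$ is of compact type, because its stabilization is.

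\emph{Step 1: if $C$ is reduced, it has no short loops.} In this case $\cC$ is a hypersurface with smooth generic fibre and reduced special fibre, so it is normal. By Zariski's main theorem, the fibres of $X\to C$ are connected. Two branches of one component through a point, or two intersection points of two components, would then give a cycle in the dual graph of $X$.

\emph{Step 2: $\dim Z\ge h+m-2$.} Each $C_i$ is dominated by a component of $X$. So the Jacobian of $X$ surjects onto the product of the Jacobians of the normalizations $\widetilde C_i$. It follows that, locally on a dense Zariski open subset of $E$, the rational variation of Hodge structure is a direct sum $H_1\oplus H_2$, where $H_1$ has rank $2h$ and is pulled back from $Z$.

Since $\gamma\cdot E>0$, the form $c_g\wedge\pi^*\omega^{m-2}$ is positive at some point $x$ of this open set, and we may assume that $z=\pi(x)$ is a smooth point of $Z$. Choose $\eta$ as in Lemma \ref{lem:form}. The $H_1$-component of $\theta_\eta$ is surjective and factors as
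\[
T_xE\xrightarrow{\ d\pi\ }T_zZ\longrightarrow H_1^{0,1}.
\]
The space $\ker\theta_\eta$ has dimension $m-2$, and $d\pi$ embeds it in the kernel of the second arrow. This proves the inequality.

By Steps 1 and 2, none of the cases of Lemma \ref{lem:strata} can occur, and (2) follows.

(3) Start with a curve as in Definition \ref{def:adm}(3) and smooth the nodes that belong to a spanning tree of its dual graph. This gives an integral rational curve $C_0\in P$ with $g$ nodes. The smoothing parameters $t_1,\dots,t_g$ of these nodes are part of a coordinate system on $P$ at $C_0$. Near $C_0$ the period matrix has the form
\[
\Omega=\frac1{2\pi\sqrt{-1}}\operatorname{diag}(\log t_1,\dots,\log t_g)+(\text{a holomorphic matrix}).
\]
For $\eta=(1,\dots,1)$, the vector $2\pi\sqrt{-1}\,t_j(\partial\Omega/\partial t_j)\,\eta$ tends to the $j$-th standard basis vector as we approach $C_0$. Hence $\theta_\eta$ is surjective at smooth curves close to $C_0$. By Lemma \ref{lem:form}, the nonnegative form $c_g\wedge\pi^*\omega^{m-1}$ is positive on a nonempty open subset of $Y$. Its integral is $\gamma\cdot\xi$.
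\end{proof}

\subsubsection*{Proof of Theorem \ref{mthm3}}
Let $F$ be a nonzero form of degree $k$ with cuspidal order at least $w$. Let $E\subset Y$ be a prime divisor with $\gamma\cdot E>0$, and put $e=\ord_E\varphi^*\delta_1$. We claim that
\begin{equation}\label{eq:orders}
\ord_E\pi^*\operatorname{Disc}=12e,\qquad \ord_E\pi^*F\ge we .
\end{equation}
If the general member of $\pi(E)$ is smooth, then $e=0$ and the claim is clear. Otherwise that member is cuspidal, by Proposition \ref{pro:gamma}(2). Its stable reduction is then given by \eqref{eq:blowup}, with $\ord_Et=e$. The tail is smooth, so $4\alpha'^3+27\beta'^2$ is a unit along $E$. This proves \eqref{eq:orders}.

All other prime divisors have degree zero on $\gamma$. Summing \eqref{eq:orders} with the weights $\gamma\cdot E$, we get
\[
d\,(\gamma\cdot\xi)=12\,(\gamma\cdot\varphi^*\delta_1),\qquad k\,(\gamma\cdot\xi)\ge w\,(\gamma\cdot\varphi^*\delta_1).
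\]
Since $\gamma\cdot\xi>0$, we conclude that $w\le12k/d$. \qed

\section{Divisors in genus seven and eight}\label{sec:78}

\subsection{The basic inequality}

\begin{pro}\label{pro:basic}
Let $(S,L)$ be admissible, and let $D\equiv a\lambda-\sum b_i\delta_i$ be an interior prime divisor on $\Mbar_g$. Suppose that there is a nonzero form on $|L|$ of degree $ga-db_0$ and cuspidal order at least $a-12b_0+b_1$. Then
\[
b_0\le\frac gd\,a,\qquad b_1\le\frac{12g-d}{d}\,a .
\]
Such a form exists whenever $D$ does not contain the general curve of $|L|$.
\end{pro}

\begin{proof}
The first inequality says that the degree of the form is nonnegative. By Theorem \ref{mthm3},
\[
a-12b_0+b_1\le\frac{12}{d}\,(ga-db_0).
\]
The terms in $b_0$ cancel, which gives the second inequality. For the last assertion, take the form $\rho^*s_D$ and apply Lemma \ref{lem:sD} and Corollary \ref{cor:open}.
\end{proof}

\subsection{Three linear systems}
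Let $Q=\bP^1\times\bP^1$. On a blow-up of $Q$, we write $A,B$ for the classes of the two rulings. On a blow-up of $\bP^2$, we write $H$ for the class of a line. The exceptional curves are $E_i$. We use the pairs in Table \ref{tab:systems}, where the points blown up are general.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|l|c|c|c|c|}
\hline
$g$ & $S$ & \multicolumn{1}{c|}{$L$} & $K^2$ & $L^2$ & $m$ & $d$\\ \hline
$7$ & $\mathrm{Bl}_5\,Q$ & $-2K+A=5A+4B-2\sum E_i$ & $3$ & $20$ & $8$ & $53$\\ \hline
$8$ & $\mathrm{Bl}_7\,\bP^2$ & $-2K+H=7H-2\sum E_i$ & $2$ & $21$ & $7$ & $59$\\ \hline
$9$ & $\mathrm{Bl}_7\,Q$ & $-2K+A+B=5A+5B-2\sum E_i$ & $1$ & $22$ & $6$ & $65$\\ \hline
\end{tabular}
\medskip
\caption{Linear systems of dimension $14$ on del Pezzo surfaces}\label{tab:systems}
\end{table}

\begin{lem}\label{lem:adm}
The pairs in Table \ref{tab:systems} are admissible.
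\end{lem}

\begin{proof}
On a del Pezzo surface, a nef class of anticanonical degree at least $2$ is base point free, and an ample class of anticanonical degree at least $3$ is very ample \cite{DR96}. This gives condition (1), and condition (2) is read off from the table.

For (3), take two nodal rational members of a general pencil in $|-K|$. They meet transversally at the base points of the pencil. Then add a general member of $|A|$ if $g=7$, of $|H|$ if $g=8$, and of each of $|A|$ and $|B|$ if $g=9$.
\end{proof}

Let $S_0$ be the surface $Q$ or $\bP^2$ that is blown up. For a general $C\in|L|$, the map $f\colon C\to S_0$ is an immersion, and its image has nodes at the points blown up. As these points vary, the images form a family of dimension $24$, $28$, $28$ for $g=7,8,9$. In each case this equals $-K_{S_0}\cdot f(C)+g-1$. So the family is dense in a component of the Severi variety of $S_0$.

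The tangent space to that component is $H^0(N_f)$, and $H^1(N_f)=0$ for degree reasons. Hence there is an exact sequence
\begin{equation}\label{eq:KS}
H^0(N_f)\longrightarrow H^1(T_C)\longrightarrow H^1(f^*T_{S_0})\longrightarrow0,
\end{equation}
whose first arrow is the differential of the map to $M_g$.

If $S_0=Q$, then $f^*T_Q=\cO_C(2A)\oplus\cO_C(2B)$. For every $C\in|L|$, the restriction sequence and Serre duality give
\begin{equation}\label{eq:h1}
H^1(C,2A)\cong H^2(S,2A-L)\cong H^0(S,K+L-2A)^\vee,
\end{equation}
and the same holds for $B$.

\begin{lem}\label{lem:sweep}
For $g=7,8$, the smooth curves in $|L|$ sweep out a dense subset of $\fB_g$ as $S$ varies.
\end{lem}

\begin{proof}
These curves lie in $\fB_g$, because $L\cdot A=4$ for $g=7$ and $L\cdot H=7$ for $g=8$. Since $\fB_g$ is an irreducible divisor, by \eqref{eq:KS} it suffices to show that $h^1(f^*T_{S_0})=1$.

For $g=7$, we have $K+L-2A=A+2B-\sum E_i$ and $K+L-2B=3A-\sum E_i$. For five general points, these classes have one section and no section, respectively. We conclude by \eqref{eq:h1}.

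For $g=8$, the Euler sequence identifies $H^1(f^*T_{\bP^2})^\vee$ with the kernel of
\[
H^0(\bP^2,\cO(1))\otimes H^0(\omega_C(-H))\longrightarrow H^0(\omega_C).
\]
By adjunction, $H^0(\omega_C(-H))$ and $H^0(\omega_C)$ are the spaces of cubics and of quartics through the seven points. They have dimensions $3$ and $8$. The ideal of seven general points in the plane is generated by cubics, so the map is onto and its kernel has dimension one.
\end{proof}

\subsubsection*{Proof of the bounds in Table \ref{tab:bounds} for $g=7,8$}
Let $D\ne\fB_g$ be an interior prime divisor. By Lemma \ref{lem:sweep}, for general $S$ it does not contain the general curve of $|L|$. Proposition \ref{pro:basic} now gives the bounds. \qed

\begin{rem}
Proposition \ref{pro:basic} also applies to curves of type $(3,3)$ on $Q$, and to $|-2K|$ on del Pezzo surfaces of degrees $4$ and $5$. These families dominate $M_4$, $M_5$ and $M_6$, and they give $b_1/a\le 7/17$, $1/2$ and $25/47$, respectively.
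\end{rem}

\section{Divisors in genus nine}\label{sec:9}

Throughout this section, $g=9$ and $(S,L)$ is the last pair in Table \ref{tab:systems}. By a \emph{pencil} on a curve we mean a morphism of degree five to $\bP^1$, up to automorphisms of $\bP^1$. Each $C\in P^\circ$ carries the two pencils $A$ and $B$. Local arguments take place in analytic charts of the stacks involved.

\subsection{Curves with two pencils}
Let $\cG$ be the stack of pairs consisting of a curve in $\cU_9$ and a pencil $f$ on it. The cotangent complex of $f$ has amplitude $[-1,0]$ and finite support, so the deformations of $f$ are unobstructed. Thus $\cG$ is smooth, and there is an exact sequence
\begin{equation}\label{eq:TG}
0\to H^0(f^*T_{\bP^1})/H^0(T_{\bP^1})\to T_{(C,f)}\cG\to\Ext^1(\Omega_C,\cO_C)\to H^1(f^*T_{\bP^1})\to0 .
\end{equation}
In particular, $\dim\cG=23$. The part of $\cG$ over smooth curves is an irreducible Hurwitz space, and it dominates $\fB_9$.

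The class $K+L-2A=A+3B-\sum E_i$ has exactly one section. By \eqref{eq:h1} and Riemann--Roch, every $C\in P^\circ$ has $h^1(C,2A)=1$ and $h^0(C,2A)=3$. The same holds for $B$. By \eqref{eq:TG}, the germs of $\cG$ at $(C,A)$ and $(C,B)$ embed in $\cU_9$ as smooth hypersurfaces. We denote them by $\cG_A$ and $\cG_B$, and we let $y_B$ be a local equation of $\cG_B$.

The normal spaces of the germs $\cG_B$ form a line bundle $N_B$ on $P^\circ$, with fibres $H^1(C,2B)$. The universal curve is a divisor of class $L\boxtimes\cO(1)$ on $S\times P$. So the relative form of \eqref{eq:h1} gives
\begin{equation}\label{eq:NB}
N_B\cong H^2(S,2B-L)\otimes\cO(-1)\cong\cO(-1).
\end{equation}

Let $\cZ\subset\cG\times_{\cU_9}\cG$ be the open substack on which the two pencils are distinct. Let $\overline Z\subset\cG$ be the closure of its image under the first projection.

\begin{lem}\label{lem:Z}
The stack $\cZ$ has the following properties.
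\begin{enumerate}
\item It is irreducible of dimension $22$, and the triples $(C,A,B)$ are dense in it as $S$ and $C\in P^\circ$ vary.
\item Its locus of cuspidal curves has dimension at most $20$.
\item $\overline Z$ is a prime divisor in $\cG$. At every $C\in P^\circ$, the divisor of $y_B$ on $\cG_A$ is reduced and contained in $\overline Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $5$ is prime, two distinct pencils map a curve birationally onto a curve of type $(5,5)$ in $Q$. The image, taken up to the six-dimensional group $\mathrm{PGL}_2\times\mathrm{PGL}_2$, determines the point of $\cZ$ up to finitely many choices. This group acts with finite stabilizers.

The image has anticanonical degree $20$. For a singular curve of $\cU_9$ it has geometric genus $8$, and for a cuspidal curve its normalization map is also ramified. By \eqref{eq:dim}, the loci of smooth, nodal and cuspidal curves in $\cZ$ have dimensions at most $22$, $21$ and $20$. This proves (2).

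Every component of $\cZ$ has dimension at least $23+23-24=22$, because $\cU_9$ is smooth. So each component corresponds to a family of curves of type $(5,5)$ and geometric genus $9$ that has the maximal dimension $28$. The general member of such a family is nodal \cite{CH98,Tyo07}. By Tyomkin's theorem \cite{Tyo07}, the irreducible nodal curves of a given class and genus on $Q$ form an irreducible family. We saw in \S\ref{sec:78} that the curves coming from $|L|$ are dense in it. This proves (1).

The zero scheme of $y_B$ on $\cG_A$ is the germ of $\cZ$ at $(C,A,B)$. At a general point of $\cZ$, the surjectivity in \eqref{eq:KS} says that $\cG_A$ and $\cG_B$ are transversal. So $\cZ$ is generically reduced, and (3) follows from (1).
\end{proof}

\subsection{The third pencil}
Let $o\in S$ be the base point of $|-K|$, and let $T\subset P$ be the hyperplane of curves through $o$. A general member of $T$ is smooth, since $L$ is very ample. Curves of genus nine with several pencils were studied by Sagraloff \cite{Sag06}. We need only the following statement, which we prove directly.

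\begin{lem}\label{lem:pencils}
Let $C\in P$ be smooth. If $o\in C$, then $C$ has a pencil different from $A$ and $B$. If $o\notin C$, then $A$ and $B$ are its only pencils.
\end{lem}

\begin{proof}
Suppose that $o\in C$. The base scheme of $|-K|$ is the reduced point $o$, and $-K\cdot C=6$. So $|-K|$ induces a pencil on $C$, with line bundle $\cO_C(-K-o)$. If this pencil were $A$, then $(-K-A)|_C$ would have a section. But $H^0(S,-K-A)=0$, as this class has negative anticanonical degree. Also,
\[
H^1(S,-K-A-L)=H^1(S,K-2A-B)=H^1(S,2A+B)^\vee=0 .
\]
So the pencil is not $A$, and by symmetry it is not $B$.

Now suppose that $o\notin C$, and let $\zeta$ be a reduced fibre of a pencil on $C$. Then $h^0(C,\zeta)=2$, since otherwise $C$ would be birational to a plane quintic. The system $|\zeta|$ has no base points. By Riemann--Roch, $\zeta$ fails to impose independent conditions on $H^0(\omega_C)=H^0(S,K+L)$, while every proper subset of $\zeta$ does impose independent conditions.

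We use the following theorem of Beltrametti--Sommese \cite[Theorem 2.1]{BS91}. Suppose that $L$ is nef, that $L^2\ge4r+1$, and that a subscheme of length $r$ fails to impose independent conditions on $|K+L|$. Then some subscheme of it with the same property lies on an effective divisor $G$ such that
\[
L\cdot G-r\le G^2<\tfrac12\,L\cdot G<r .
\]
This applies with $r=5$, since $L^2=22$, and it gives $\zeta\subset G$. As $L\cdot G<L^2$, the curve $C$ is not a component of $G$. Hence $L\cdot G\ge5$. The Hodge index inequality $22\,G^2\le(L\cdot G)^2$ leaves
\[
(L\cdot G,\ G^2)\in\{(5,0),\ (5,1),\ (6,1),\ (7,2)\}.
\]
Put $e=-K\cdot G$ and $e'=(A+B)\cdot G$. Then $L\cdot G=2e+e'$, with $e\ge1$ and $e\equiv G^2\pmod 2$. Also $e'\ge1$, because $G^2\ge0$. There are three cases.
\begin{itemize}
\item If $G^2=0$, then $e=2$ and $e'=1$. So $G$ differs from $A$ or $B$ by a combination of the $E_i$, and $G^2=0$ forces $G\sim A$ or $G\sim B$. Then $\zeta=G|_C$, and the pencil is $A$ or $B$.
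\item If $G^2=1$, then $e=1$, and $G\sim-K$ by the Hodge index theorem. We have $H^1(S,-K-L)=H^1(S,A+B)^\vee=0$. So $-K|_C$ has exactly two sections, and they have no common zero because $o\notin C$. This contradicts $G|_C=\zeta+(\text{a point})$ and $h^0(C,\zeta)=2$.
\item If $G^2=2$, then $e=2$ and $e'=3$. By Riemann--Roch, $K+G$ is effective. Hence $e'\ge-K\cdot(A+B)=4$, a contradiction. \qedhere
\end{itemize}
\end{proof}

\begin{cor}\label{cor:branch}
If $C\in T$ is smooth, then $\overline Z$ has a branch at $(C,A)$ that is not contained in $\{y_B=0\}$.
\end{cor}

\begin{proof}
Let $A_3$ be the third pencil on $C$, so that $(C,A,A_3)\in\cZ$. By Lemmas \ref{lem:Z}(1) and \ref{lem:pencils}, this point is a limit of points $(C',A',A_3')\in\cZ$ for which $C'$ has exactly two pencils. The pairs $(C',A')$ lie in $\overline Z$ and tend to $(C,A)$. If $y_B$ vanished at $C'$, then $C'$ would carry a pencil close to $B$. For $C'$ close enough to $C$, this pencil would differ from both $A'$ and $A_3'$, which is impossible.
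\end{proof}

\subsection{The leading Taylor coefficient}

\begin{pro}\label{pro:taylor}
Let $D\ne\fB_9$ be an interior prime divisor of class $a\lambda-\sum b_i\delta_i$. For general $S$, there is a nonzero form on $P$ of degree $9a-65b_0$ with cuspidal order at least $a-12b_0+b_1$.
\end{pro}

\begin{proof}
Put $k=9a-65b_0$ and $w=a-12b_0+b_1$. Since $D\ne\fB_9$, the pullback $s$ of $s_D$ does not vanish identically on the component of $\cG$ that contains $\overline Z$. Let $\mu\ge0$ be its order along $\overline Z$.

\emph{Step 1: a form of degree $k+\mu$.} By Lemma \ref{lem:Z}(3), the quotient $s/y_B^\mu$ is holomorphic on $\cG_A$ near every $C\in P^\circ$. The equation $y_B$ is a local generator of $N_B^\vee$. So the pullbacks of these quotients to $P^\circ$ glue to a section of $\cO(k)\otimes N_B^{-\mu}$. By \eqref{eq:NB} and Corollary \ref{cor:open}, this section is a form $F$ of degree $k+\mu$ on $P$.

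At a general point of $\overline Z$, the divisor $\overline Z$ is smooth and $s/y_B^\mu$ does not vanish. By Lemma \ref{lem:Z}(1), it follows that $F\ne0$ for general $S$.

\emph{Step 2: $F$ has cuspidal order at least $w$.} Let $C\in P^\circ$ be cuspidal. The functions $\alpha,\beta$ have independent differentials on $P^\circ$, hence also on $\cG_A$. So the cuspidal locus of $\cG_A$ is smooth of dimension $21$. By Lemma \ref{lem:Z}(2), the function $y_B$ does not vanish identically on it. We have $s\in I_w$ by Lemma \ref{lem:sD}. Therefore $s/y_B^\mu\in I_w$ by \eqref{eq:primary}, and the same holds for its pullback $F$.

\emph{Step 3: removing a factor.} Let $\ell$ be the linear form defining $T$, and let $C\in T$ be smooth. Let $y'$ be an equation on $\cG_A$ of the branch given by Corollary \ref{cor:branch}. Since $\overline Z$ is irreducible, $s$ vanishes to order $\mu$ along this branch as well. The local ring of $\cG_A$ is factorial, so $(y')^\mu$ divides $s/y_B^\mu$. Thus $F$ has multiplicity at least $\mu$ at $C$. This holds at a general point of $T$, so $\ell^\mu$ divides $F$.

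\emph{Step 4: $T$ contains no component of the cuspidal locus.} Suppose that it contains one. This component has codimension two in $P$, while the curves singular at $o$ have codimension three. So its general member $C$ passes through $o$ and has its cusp elsewhere.

Let $\zeta$ be the Tjurina scheme of the cusp, which has length two. The tangent space at $C$ to the cuspidal locus consists of the sections of $L|_C$ that vanish on $\zeta$. By assumption, all of them vanish at $o$. This contradicts \eqref{eq:sep} for the scheme $\zeta\cup\{o\}$.

By Step 4 and \eqref{eq:primary}, the form $F/\ell^\mu$ still has cuspidal order at least $w$. Its degree is $k$.
\end{proof}

\subsubsection*{Proof of the bounds in Table \ref{tab:bounds} for $g=9$}
Combine Propositions \ref{pro:taylor} and \ref{pro:basic}. \qed

\section{The effective cone}\label{sec:cone}

Let $g\in\{7,8,9\}$. Recall that an interior prime divisor has $a>0$ and $b_i\ge0$ for all $i$; see \cite{HM90}. Consider the linear form
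\[
\Lambda\Bigl(a\lambda-\sum b_i\delta_i\Bigr)=(g-1)a-(g+3)b_1 .
\]

\subsubsection*{Proof of Theorem \ref{mthm1}}
The bounds in Table \ref{tab:bounds} were proved in \S\ref{sec:78} and \S\ref{sec:9}. We have
\[
\frac{31}{53}<\frac35,\qquad \frac{37}{59}<\frac7{11},\qquad \frac{43}{65}<\frac23 .
\]
So there is $\varepsilon>0$ such that
\begin{equation}\label{eq:gap}
\Lambda(D)\ge\varepsilon a\quad\text{for every interior prime divisor }D\ne\fB_g .
\end{equation}
Moreover, $\Lambda$ is positive on $\delta_1$. It vanishes on the other boundary classes, and on $\fB_g$ by \eqref{eq:BN}. Hence $\Lambda\ge0$ on $\Eff(\Mbar_g)$, which is \eqref{eq:main}. The statement about equality follows from \eqref{eq:gap}. \qed

\subsubsection*{Proof of Theorem \ref{mthm2}}
(1) The classes $\fB_g,\delta_0,\delta_2,\dots,\delta_{\lfloor g/2\rfloor}$ form a basis of $\ker\Lambda$. So $\ker\Lambda\cap\Eff(\Mbar_g)$ is a facet. It remains to see that these classes span it as a cone.

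Write a class on this facet as a limit of effective $\mathbb R$-divisors $D_j'+D_j''$. Here $D_j'$ is supported on $\fB_g$ and the boundary, and $D_j''$ contains none of these divisors. The cone $\Eff(\Mbar_g)$ contains no line. So after passing to a subsequence, the classes of $D_j'$ and $D_j''$ converge to classes $D'$ and $D''$, and $\Lambda$ vanishes on both.

By \eqref{eq:gap}, the class $D''$ has $a=0$. Its coefficients $b_i$ are nonnegative, so $-D''$ is effective. Therefore $D''=0$. The class $D'$ is a nonnegative combination of $\fB_g$ and the boundary classes, and $\Lambda(D')=0$ shows that $\delta_1$ does not occur.

(2) For an interior prime divisor $D$, formula \eqref{eq:BN} gives
\begin{equation}\label{eq:decomp}
D\equiv\frac a{g+3}\,\beta_g+\Bigl(\frac{g+1}{6(g+3)}\,a-b_0\Bigr)\delta_0+\sum_{i\ge1}\Bigl(\frac{i(g-i)}{g+3}\,a-b_i\Bigr)\delta_i .
\end{equation}
The coefficient of $\delta_1$ is nonnegative by \eqref{eq:main}. The coefficient of $\delta_0$ is nonnegative by Table \ref{tab:bounds}, since $7/53<2/15$, $8/59<3/22$ and $9/65<5/36$. On the complement of $\bigcup_{i\ge2}\Delta_i$, the classes $\beta_g,\delta_0,\delta_1$ form a basis of the rational Picard group, and the other terms of \eqref{eq:decomp} vanish. This proves (2).

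(3) We may assume that $D$ is interior. Suppose that $D$ does not contain some flag curve. We use the map $j\colon\Mbar_{0,g}\to\Mbar_g$ that attaches the tails of this curve, as in \cite{EH87}. Let $B_i$, for $2\le i\le g/2$, be the symmetric boundary classes on $\Mbar_{0,g}$. Then
\[
j^*\lambda=j^*\delta_0=0,\qquad j^*\delta_1=-\sum_{i\ge2}\frac{i(g-i)}{g-1}B_i,\qquad j^*\delta_i=B_i\quad(i\ge2).
\]
The divisor $j^*D$ is effective. Its class is symmetric, so averaging over the symmetric group gives a symmetric effective divisor in the same class. By Keel--McKernan \cite[Theorem 1.3]{KM13}, the cone of symmetric effective divisors is simplicial and spanned by the $B_i$. Together with \eqref{eq:main}, this gives
\[
b_i\le\frac{i(g-i)}{g-1}\,b_1\le\frac{i(g-i)}{g+3}\,a\qquad(i\ge2).
\]
Hence all the coefficients in \eqref{eq:decomp} are nonnegative. \qed

\end{document}
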